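\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A variational solution of the Yamabe problem for twisted Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spinorial Yamabe problem for Dirac operators coupled to a connection, and in particular on Spin$^c$ manifolds. In dimension at least four we prove the strict Aubin inequality, and the existence of a minimizer, whenever the connection is not flat. The metric is arbitrary and harmonic spinors are allowed. For the eigenvalue of least modulus, the same holds in every dimension and for every operator of Dirac type that is not locally the spin Dirac operator.
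\end{abstract}

\tableofcontents

\section{Introduction and statement of the problem}

The solution of the Yamabe problem by Yamabe, Trudinger, Aubin and Schoen rests on one inequality. Unless a closed manifold is conformally the round sphere, its Yamabe constant is strictly smaller than that of the sphere. This rules out the concentration of minimizing sequences and produces a metric of constant scalar curvature; see \cite{LP}.

The Dirac operator is conformally covariant as well, and leads to a parallel problem. Let $(M,g)$ be a closed spin manifold of dimension $n\ge2$. Denote by $\lm_1^+(\tilde g)$ and $\lm_1^-(\tilde g)$ the positive and the negative Dirac eigenvalue of $\tilde g$ closest to zero. Following Lott \cite{Lott} and Ammann \cite{Am03}, set
\begin{equation}\label{inv}
\lm_{\min}^\pm=\inf_{\tilde g\in[g]}|\lm_1^\pm(\tilde g)|\,\Vol(M,\tilde g)^{1/n}.
\end{equation}
By the inequalities of Hijazi \cite{Hi86,Hi91} and B\"ar \cite{Bar}, both numbers are equal on the round sphere to
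\[
\La_n=\frac n2\,\Vol(S^n)^{1/n}.
\]
In general $\lm^+_{\min}\le\La_n$, see \cite{Am03,AGHM}. Ammann \cite{Am09} proved that the infimum is attained, in a generalized sense, when this inequality is strict.

Strictness has proved hard to establish. Ammann, Humbert and Morel \cite{AHM} obtained it on conformally flat manifolds with invertible Dirac operator whose mass endomorphism has an eigenvalue of the right sign. Wei and Xu \cite{WX} recently showed that the Weyl tensor can move the energy of a bubble in either direction. They also report a gap in an earlier proof of strictness for manifolds that are not locally conformally flat, and list the general question as open. For the curl operator, Wang and Zhang \cite{WZ} prove strictness in the non locally conformally flat case. For the Dirac operator shifted by a constant, existence results of Brezis--Nirenberg type are due to Isobe \cite{Is} and to Bartsch and Xu \cite{BX}.

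Many of the Dirac operators that occur in geometry are twisted. Examples are the Spin$^c$ Dirac operators, which exist on all oriented four-manifolds and on all almost complex manifolds. Twisting preserves conformal covariance, so \eqref{inv} makes sense for these operators too. Conformal lower bounds in the Spin$^c$ case were obtained by Herzlich and Moroianu \cite{HM}, but we know of no work on the strict inequality or on minimizers. The purpose of this paper is to settle these questions.

Here is the precise setting. Let $(M,g)$ be a closed connected Riemannian manifold and $E\to M$ a Dirac bundle, with Dirac operator $D$ and twisting curvature $F$ (see Section \ref{setting}). If $E$ is the spinor bundle tensored with a bundle $W$, then $F$ is the curvature of $W$, and the connection of $W$ is kept fixed when $g$ varies in its conformal class. The Lichnerowicz formula reads
\[
D^2=\nabla^*\nabla+\tfrac14\mathrm{Scal}+\cF,\qquad \cF=\sum_{j<k}e_j\cdot e_k\cdot F(e_j,e_k).
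\]
More generally, we consider the self-adjoint operators of Dirac type $\cD=D+H$, where $H$ is a smooth Hermitian endomorphism of $E$. Put $p=\frac{2n}{n-1}$. The Euler--Lagrange equation of \eqref{inv} is
\begin{equation}\label{SY}
\cD\psi=\pm|\psi|^{p-2}\psi .
\end{equation}
We say that $\lm^\pm_{\min}(\cD)$ is \emph{attained} if \eqref{SY}, with the same sign, has a $C^1$ solution with $\int_M|\psi|^p=(\lm^\pm_{\min})^n$. Then $|\psi|^{4/(n-1)}g$ is a minimizing generalized metric in the sense of \cite{Am09}. It is smooth away from the zeros of $\psi$.

Our argument has three steps.
\begin{itemize}
\item We pass to a dual functional, as in \cite{Am09,Is}, and show that it is compact below the level of the sphere.
\item We expand it along the bubbles used in \cite{AGHM}. A bubble of size $\ve$ carries a magnetic moment, which couples to $\cF$ at order $\ve^2$, ahead of the Weyl tensor. Since $\cF$ is trace free, the moment can be turned so that the energy decreases.
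\item In dimensions two and three a global term competes with this gain. We cancel it by comparing two bubbles of opposite sign.
\end{itemize}

Let $\nu$ be the maximum over $x\in M$ of the number of negative eigenvalues of $\cF_x$. We will see that $\nu\ge1$ as soon as $F\not\equiv0$.

\begin{Thm}\label{main1}
Let $n\ge4$ and $F\not\equiv0$. Then
\[
\lm^+_{\min}(D)<\La_n\qquad\text{and}\qquad\lm^-_{\min}(D)<\La_n,
\]
and both infima are attained. Furthermore, for each sign, the equation $D\psi=\pm|\psi|^{p-2}\psi$ has at least $\nu$ non-trivial solutions with $\int_M|\psi|^p<\La_n^n$, no two of which differ by a constant phase.
\end{Thm}

This applies, for instance, to every metric, Spin$^c$ structure and connection on a simply connected Spin$^c$ manifold that is not spin. One obtains at least $2^{[n/2]-2}$ solutions (Corollary \ref{spinc}).

The second result covers all dimensions and all operators of Dirac type, with one exception. We call $\cD$ \emph{locally untwisted} if it is the Dirac operator of a Clifford connection whose twisting curvature vanishes. Such an operator is locally a direct sum of copies of plus or minus the spin Dirac operator.

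\begin{Thm}\label{main2}
Let $n\ge2$, and let $\cD$ be an invertible self-adjoint operator of Dirac type which is not locally untwisted. Then
\[
\min\{\lm^+_{\min}(\cD),\lm^-_{\min}(\cD)\}<\La_n,
\]
and the smaller of the two infima is attained.
\end{Thm}

If $\cD$ is not invertible, the eigenvalue of least modulus is zero for every conformal metric. The problem for that eigenvalue is therefore solved for all operators that are not locally untwisted. The last result shows that Theorem \ref{main1} fails on surfaces, and that the sign cannot be prescribed in Theorem \ref{main2}.

\begin{Thm}\label{main3}
In each of the following cases, $\lm^+_{\min}=\La_n$ and the infimum is not attained:
\begin{itemize}
\item[$(1)$] the Dirac operator of $S^2=\mathbb{CP}^1$ twisted by the tautological line bundle;
\item[$(2)$] the operator $D+h$, where $D$ is the spin Dirac operator of the round $S^n$ and $h\in(0,n/2)$ is a constant.
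\end{itemize}
\end{Thm}

Two cases are not decided here. We prove no strict inequality for locally untwisted operators, and so none for the spin Dirac operator itself. We also do not know whether Theorem \ref{main1} holds for $n=3$.

\section{The setting}\label{setting}

\subsection{Algebraic preliminaries}

Let $E_0$ be a Hermitian vector space with skew-Hermitian endomorphisms $\gamma_1,\dots,\gamma_n$ satisfying $\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Its \emph{commutant} is the algebra of endomorphisms that commute with every $\gamma_j$.

\begin{Lem}\label{alg1}
Let $F_{jk}=-F_{kj}$ be skew-Hermitian elements of the commutant, not all zero. Then $\cF=\sum_{j<k}\gamma_j\gamma_kF_{jk}$ is Hermitian and has a negative eigenvalue.
\end{Lem}

\begin{proof}
Each summand is a product of two commuting skew-Hermitian maps, so $\cF$ is Hermitian. A product $m$ of two or four distinct $\gamma_j$ anticommutes with each of its factors. Conjugating by one of them gives $\tr(mA)=0$ for every $A$ in the commutant. Hence $\tr\cF=0$ and $\tr\cF^2=-\sum_{j<k}\tr F_{jk}^2>0$.
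\end{proof}

For an endomorphism $H$ of $E_0$, define
\[
\cT H=(n-2)H-\sum_j\gamma_jH\gamma_j .
\]

\begin{Lem}\label{alg2}
The map $\cT$ is self-adjoint for the Hilbert--Schmidt product and preserves Hermitian endomorphisms. Its kernel consists of the sums $\sum_k\gamma_kA_k$ with $A_k$ in the commutant. The $A_k$ are unique, and they are skew-Hermitian if the sum is Hermitian.
\end{Lem}

\begin{proof}
The maps $c_j(H)=-\gamma_jH\gamma_j$ are commuting self-adjoint involutions which preserve Hermitian endomorphisms, and $\cT=n-2+\sum_jc_j$. On a joint eigenspace where exactly $l$ of them equal $-1$, we have $\cT=2(n-1-l)$. So the kernel is the direct sum, over $k$, of the spaces of those $H$ that commute with $\gamma_k$ and anticommute with the other $\gamma_j$. This condition says that $H=\gamma_kA$ with $A$ in the commutant. Finally, $\gamma_kA$ is Hermitian if and only if $A^*=-A$.
\end{proof}

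\subsection{Operators of Dirac type}

A Dirac bundle is a Hermitian bundle $E$ of Clifford modules, on which tangent vectors act skew-Hermitianly, together with a metric connection $\nabla$ for which Clifford multiplication is parallel. Such a connection is called a Clifford connection. The Dirac operator is $D=\sum_je_j\cdot\nabla_{e_j}$. The curvature of $\nabla$ splits as
\[
R^E=R^S+F,\qquad R^S(X,Y)=\frac14\sum_{k,l}g(R(X,Y)e_k,e_l)\,e_k\cdot e_l\cdot{},
\]
where $F$ takes skew-Hermitian values in the commutant \cite[Chapter 3]{BGV}. The first Bianchi identity gives
\begin{equation}\label{bianchi}
\sum_je_j\cdot R^S(X,e_j)=-\tfrac12\Ric(X)\cdot{}.
\end{equation}

Let $\cD=D+H$. By Lemma \ref{alg2}, the component of $H$ in $\ker\cT$ is $\sum_ke_k\cdot A(e_k)$ for a one-form $A$, and $\nabla+A$ is again a Clifford connection. We absorb this component into $D$. From now on, therefore,
\begin{equation}\label{reduced}
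H_x\ne0\quad\Longrightarrow\quad\cT H_x\neq0 .
\end{equation}
If $\cD$ is not locally untwisted, then $H\not\equiv0$ or $F\not\equiv0$.

Locally, $E$ is a sum of spinor bundles tensored with auxiliary bundles. For $\tilde g=V^2g$ we keep the auxiliary connections, so $F$ does not change, and we replace $H$ by $V^{-1}H$. The usual transformation formula \cite{Hit,Hi86} becomes
\[
\cD_{\tilde g}=V^{-\frac{n+1}2}\,\cD\,V^{\frac{n-1}2}.
\]
The numbers $\lm^\pm_{\min}(\cD)$ are defined by \eqref{inv}. They are conformally invariant, and so are equation \eqref{SY}, the integral $\int|\psi|^p$, condition \eqref{reduced} and the integer $\nu$. Reversing the sign of Clifford multiplication turns $D$ into $-D$ and leaves $\cF$ unchanged.

\subsection{Functional framework}

Let $q=\frac{2n}{n+1}$ be the exponent conjugate to $p$, and write $(\phi,\psi)_2=\re\int_M(\phi,\psi)\,dv_g$. Set
\[
X=\{f\in L^q(M,E):\ f\perp\ker\cD\}.
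\]
Let $G$ be the inverse of $\cD$ on the orthogonal complement of its kernel. It is bounded from $X$ to $W^{1,q}\subset L^p$. We define
\[
Q(f)=(Gf,f)_2,\qquad \mu^\pm=\sup_{f\in X\setminus\{0\}}\frac{\pm Q(f)}{\|f\|_q^2}.
\]
For every $\psi\in W^{1,q}$ we have $\cD\psi\in X$ and $Q(\cD\psi)=(\cD\psi,\psi)_2$. The next lemma is due to Ammann \cite{Am09} in the spin case.

\begin{Lem}\label{dual}
$\lm^\pm_{\min}(\cD)=1/\mu^\pm$.
\end{Lem}

\begin{proof}
For $\tilde g=V^2g$, the operator $\cD_{\tilde g}$ is unitarily equivalent to $B=V^{-1/2}\cD V^{-1/2}$ on $L^2(M,g)$. The range of $B$ consists of the sections $V^{-1/2}f$ with $f\in X\cap L^2$, and $B(V^{1/2}Gf)=V^{-1/2}f$. Hence
\[
\frac1{|\lm_1^\pm(\tilde g)|}=\sup_{0\neq f\in X\cap C^\infty}\frac{\pm Q(f)}{\int V^{-1}|f|^2}.
\]
H\"older's inequality gives $\|f\|_q^2\le\|V\|_n\int V^{-1}|f|^2$. Equality is approached by $V=(|f|^2+t)^{1/(n+1)}$ as $t\to0$. Since $\Vol(M,\tilde g)^{1/n}=\|V\|_n$, it remains to exchange the suprema over $V$ and $f$.
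\end{proof}

If $\psi\ne0$ solves \eqref{SY}, then $f=\cD\psi$ satisfies $\pm Q(f)/\|f\|_q^2=(\int|\psi|^p)^{-1/n}$. So if $\lm^\pm_{\min}$ is attained, the supremum $\mu^\pm$ has a maximizer.

Since $q<2$, the reverse Minkowski inequality in $L^{q/2}$ gives
\begin{equation}\label{mink}
\sum_a\|f_a\|_q^2\le\Big\|\Big(\sum_a|f_a|^2\Big)^{1/2}\Big\|_q^2 .
\end{equation}
Combine this with Lemma \ref{dual} and the value $\lm^\pm_{\min}=\La_n$ of the round sphere. For the spinor bundle of $S^n$ tensored with a trivial flat bundle, we obtain
\begin{equation}\label{sphere}
|Q(f)|\le\La_n^{-1}\|f\|_q^2 .
\end{equation}
Now let $D_0=\sum_j\gamma_j\partial_j$. The module $E_0$ is an orthogonal sum of irreducible ones. By stereographic projection, every compactly supported $\eta\in W^{1,q}(\R^n,E_0)$ thus satisfies
\begin{equation}\label{euclid}
\Big|\int_{\R^n}(D_0\eta,\eta)\,dx\Big|\le\La_n^{-1}\|D_0\eta\|_q^2 .
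\end{equation}

We shall use normal coordinates centered at a point $x_0$, and trivialize $TM$ and $E$ by radial parallel transport. Clifford multiplication by the resulting orthonormal frame $e_j$ is then given by constant matrices $\gamma_j$ on $E_0=E_{x_0}$.

\section{Existence of solutions below the level of the sphere}

\begin{Lem}\label{null}
If $f_k\rightharpoonup0$ in $X$, then $\limsup|Q(f_k)|\le\La_n^{-1}\limsup\|f_k\|_q^2$.
\end{Lem}

\begin{proof}
The sections $\psi_k=Gf_k$ tend to zero weakly in $W^{1,q}$, hence strongly in $L^q$. Fix a small $\delta>0$. Cover $M$ by finitely many normal coordinate balls in which
\[
|dv_g/dx-1|\le\delta,\qquad \cD=D_0+\sum_jB^j\partial_j+B^0,\qquad|B^j|\le\delta\quad(1\le j\le n).
\]
Choose subordinate smooth functions with $\sum_a\chi_a^2=1$, and set $\eta_{a,k}=\chi_a\psi_k$. Then
\[
Q(f_k)=\sum_a(\cD\eta_{a,k},\eta_{a,k})_2,\qquad \cD\eta_{a,k}=\chi_af_k+o(1)\quad\text{in }L^q .
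\]
The Calder\'on--Zygmund and Sobolev inequalities on $\R^n$ give $\|\partial\eta\|_q+\|\eta\|_p\le C\|D_0\eta\|_q$, with $C$ independent of $\delta$. Therefore
\[
\|(\cD-D_0)\eta_{a,k}\|_q\le C\delta\|D_0\eta_{a,k}\|_q+o(1).
\]
Together with \eqref{euclid}, this yields
\[
|(\cD\eta_{a,k},\eta_{a,k})_2|\le(\La_n^{-1}+C\delta)\|\chi_af_k\|_q^2+o(1).
\]
Sum over $a$, use \eqref{mink}, and let $\delta\to0$.
\end{proof}

On the real Banach space $X$, consider the even $C^1$ functional
\[
\cL(f)=\tfrac14\|f\|_q^4-\tfrac12Q(f).
\]
It is coercive and bounded from below.

\begin{Lem}\label{PS}
$\cL$ satisfies the Palais--Smale condition at every level $c<-\frac14\La_n^{-2}$.
\end{Lem}

\begin{proof}
A Palais--Smale sequence $f_k$ is bounded. After passing to a subsequence, $f_k\rightharpoonup f$ and $\|f_k\|_q^2\to s$. From $\cL'(f_k)[f_k]\to0$ we get $Q(f_k)\to s^2$. Hence $c=-s^2/4$ and $s>\La_n^{-1}$.

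The dual of $X$ is $L^p/\ker\cD$. So there is a bounded sequence $h_k\in\ker\cD$ with
\[
\|f_k\|_q^{4-q}|f_k|^{q-2}f_k-Gf_k-h_k\to0\quad\text{in }L^p .
\]
Along a subsequence, $h_k\to h$ and $Gf_k\to Gf$ almost everywhere. Consequently $f_k\to f$ almost everywhere and $s^{2-q/2}|f|^{q-2}f=Gf+h$. In particular $Q(f)=s^{2-q/2}\|f\|_q^q$.

Put $r_k=f_k-f$. By the Brezis--Lieb lemma \cite{BL},
\[
\|r_k\|_q^q\to\ell:=s^{q/2}-\|f\|_q^q .
\]
Also $Q(r_k)\to s^2-Q(f)=s^{2-q/2}\ell$. Lemma \ref{null} now gives $s^{2-q/2}\ell\le\La_n^{-1}\ell^{2/q}$. If $\ell>0$, then $\ell\le s^{q/2}$ implies $s\le\La_n^{-1}$, a contradiction. Hence $r_k\to0$.
\end{proof}

\begin{Lem}\label{crit}
Let $f\neq0$ be a critical point of $\cL$ and $s=\|f\|_q^2$. Then $\cL(f)=-s^2/4$. Moreover,
\[
\psi=\kappa^{\frac{n-1}2}|f|^{q-2}f,\qquad\kappa=s^{q/2-2},
\]
is a $C^1$ solution of $\cD\psi=|\psi|^{p-2}\psi$ with $\int_M|\psi|^p=s^{-n}$. The map $f\mapsto\psi$ is injective and commutes with constant phases.
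\end{Lem}

\begin{proof}
Testing with $f$ gives the value of $\cL$. Set $w=|f|^{q-2}f$. Then $w-\kappa Gf\in\ker\cD$, so $\cD w=\kappa f=\kappa|w|^{p-2}w$. This is the equation for $\psi$, and $\int|\psi|^p=\kappa^ns^{q/2}=s^{-n}$. In particular $\psi$ determines $s$, and hence $f$.

For the regularity, write $|\psi|^{p-2}=V_1+V_2$, with $V_1$ small in $L^n$ and $V_2$ bounded. With $R=(\cD+i)^{-1}$ we have
\[
\psi=RV_1\psi+R(V_2+i)\psi .
\]
For $p\le t<\infty$, the operator $RV_1$ has norm at most $C_t\|V_1\|_n$ on $L^t$. Suppose $\psi\in L^{t_0}$ with $t_0\ge p$. The last term then lies in $L^t$ whenever $t_0\le t<\infty$ and $1/t\ge1/t_0-1/n$. Choosing $V_1$ small enough for both exponents, the Neumann series gives $\psi\in L^t$. By iteration, $\psi\in L^t$ for all finite $t$. Elliptic estimates show that $\psi$ is $C^1$, and smooth where it does not vanish.
\end{proof}

We now count critical points below the compactness threshold, as was done for the scalar equation in \cite{CFS}.

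\begin{Prop}\label{exist}
Suppose that $Y\subset X$ is a complex subspace of dimension $k\ge1$ such that $Q(f)>\La_n^{-1}\|f\|_q^2$ on $Y\setminus\{0\}$. Then $\lm^+_{\min}(\cD)<\La_n$, and this infimum is attained. The equation $\cD\psi=|\psi|^{p-2}\psi$ has at least $k$ non-trivial solutions with $\int_M|\psi|^p<\La_n^n$, distinct modulo constant phases.
\end{Prop}

\begin{proof}
Let $c_j=\inf_A\sup_A\cL$, where $A$ runs over the closed symmetric subsets of $X\setminus\{0\}$ of Krasnoselskii genus at least $j$. Minimizing along rays gives $c_1=-\frac14(\mu^+)^2$.

Let $m>\La_n^{-1}$ be the minimum of $Q(f)/\|f\|_q^2$ on $Y\setminus\{0\}$. The set $\{f\in Y:\|f\|_q^2=m\}$ has genus $2k$, and $\cL\le-m^2/4$ on it. Thus
\[
c_1\le\dots\le c_{2k}<-\tfrac14\La_n^{-2},
\]
and Lemma \ref{PS} applies at all these levels.

We use Clark's theorem \cite{Cl}, \cite[Chapter 9]{Ra}: if $l$ of the numbers $c_j$ are equal to $c<0$, and the Palais--Smale condition holds at $c$, then the critical set at level $c$ has genus at least $l$. A finite union of circles $\{e^{i\theta}f\}$ admits an odd map to $S^1$, so it has genus at most two. Hence either one of these levels contains infinitely many critical circles, or there are at least $k$ distinct critical values.

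Lemma \ref{crit} turns the critical points into the required solutions. At the level $c_1$ we have $s=\mu^+$, so that $\int|\psi|^p=(\lm^+_{\min})^n$ by Lemma \ref{dual}.
\end{proof}

\section{Solutions in Euclidean space: the bubbles}\label{bubbles}

For $x\in\R^n$ write $r=|x|$ and $x\cdot{}=\sum_jx^j\gamma_j$. Given $\ve>0$ and a unit vector $\Phi\in E_0$, put
\[
u=\frac{(n\ve)^{\frac{n-1}2}}{(\ve^2+r^2)^{n/2}},\qquad
\alpha=\ve u\,\Phi,\qquad\beta=u\,x\cdot\Phi,\qquad U^\pm=\alpha\mp\beta,
\]
and $V_\ve=n\ve/(\ve^2+r^2)$. Since $\re(\alpha,\beta)=0$ and $u'/r=-nu/(\ve^2+r^2)$, one finds
\begin{equation}\label{bubble}
D_0U^\pm=\pm V_\ve U^\pm,\qquad|U^\pm|=V_\ve^{\frac{n-1}2},\qquad\int_{\R^n}V_\ve^n\,dx=\La_n^n .
\end{equation}
The relevant order of magnitude will be
\[
\sigma_\ve=\ve^2\quad\text{if }n\ge3,\qquad\sigma_\ve=\ve^2|\log\ve|\quad\text{if }n=2 .
\]
For fixed $\delta>0$ we have $\ve^n=o(\sigma_\ve)$ and
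\begin{equation}\label{small}
\ve^n\int_{r<\delta}(\ve+r)^{3-2n}dx=o(\sigma_\ve).
\end{equation}
Indeed, the left side is $O(\ve^2)$ for $n=2$, $O(\ve^3|\log\ve|)$ for $n=3$, and $O(\ve^3)$ for $n\ge4$. Up to constants, it bounds the integrals over $\{r<\delta\}$ of
\[
r^3V_\ve^n,\qquad r^2|\alpha||\beta|\qquad\text{and}\qquad\ve r|U^\pm|^2 .
\]

Let $F_{jk}$ and $\cF$ be as in Lemma \ref{alg1}, except that the $F_{jk}$ may now all vanish. We introduce the Hermitian endomorphism
\[
Z(x)=\frac12\sum_{l,j}x^l\gamma_jF_{lj}.
\]

\begin{Lem}\label{integrals}
Let $\theta$ be a bounded radial function with compact support, equal to $1$ near the origin, and let $H_0$ be a Hermitian endomorphism of $E_0$. There are constants $\tau,\tau'>0$, depending only on $n$, such that, uniformly in $\Phi$,
\begin{align}
\int\theta\,(ZU^+,U^+)\,dx&=-2\int\theta\re(Z\alpha,\beta)\,dx=\tau\sigma_\ve(\cF\Phi,\Phi)+o(\sigma_\ve),\label{intZ}\\
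\int\theta\,(H_0U^\pm,U^\pm)\,dx&=\tau'\ve^{-1}\sigma_\ve\big((\cT H_0)\Phi,\Phi\big)+o(\ve^{-1}\sigma_\ve).\label{intH}
\end{align}
\end{Lem}

\begin{proof}
The functions $(Z\alpha,\alpha)$ and $(Z\beta,\beta)$ are odd in $x$, which gives the first equality in \eqref{intZ}. Next,
\[
(Z\alpha,\beta)=-\ve u^2(x\cdot Z\Phi,\Phi).
\]
The mean of $x\cdot Z(x)$ over the sphere of radius $r$ is $\frac{r^2}{2n}\sum_{l,j}\gamma_l\gamma_jF_{lj}=\frac{r^2}n\cF$. The integral in \eqref{intZ} is therefore equal to
\[
2n^{n-2}(\cF\Phi,\Phi)\;\ve^n\int\frac{\theta\,r^2}{(\ve^2+r^2)^n}\,dx .
\]
For $n\ge3$, the factor after $(\cF\Phi,\Phi)$ is $\ve^2I_2+O(\ve^n)$, where $I_k=\int_{\R^n}r^k(1+r^2)^{-n}dx$. For $n=2$ it is $2\pi\ve^2|\log\ve|+O(\ve^2)$. This proves \eqref{intZ}.

In \eqref{intH} it is the mixed terms that are odd. After averaging over spheres, the integrand becomes
\[
\theta u^2\Big[\ve^2(H_0\Phi,\Phi)-\frac{r^2}n\sum_j(\gamma_jH_0\gamma_j\Phi,\Phi)\Big].
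\]
For $n\ge3$, the Beta integrals give $I_2=\frac n{n-2}I_0$. So the integral is
\[
\frac{n^{n-1}I_0}{n-2}\,\ve\,\big((\cT H_0)\Phi,\Phi\big)+O(\ve^{n-1}).
\]
For $n=2$ we have $\cT H_0=-\sum_j\gamma_jH_0\gamma_j$, and the integral is $2\pi\ve|\log\ve|((\cT H_0)\Phi,\Phi)+O(\ve)$.
\end{proof}

\section{Energy expansions along the bubbles}

Fix $x_0\in M$. By prescribing the Hessian of a conformal factor at $x_0$, we may assume that $\Ric(x_0)=0$. We use the coordinates and the trivialization of Section \ref{setting} on a small ball $\{r<\delta\}$. There
\[
dv_g=(1+O(r^3))\,dx .
\]
Take $F_{jk}=F_{x_0}(e_j,e_k)$ in the definition of $Z$. Let $0\le\chi\le1$ be a smooth radial cut-off, supported in the ball and equal to $1$ near $x_0$. By \eqref{bubble} and \eqref{small},
\begin{equation}\label{mass}
\int_M\chi^tV_\ve^n\,dv_g=\La_n^n+o(\sigma_\ve)\qquad\text{for each }t>0 .
\end{equation}
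All estimates below are uniform in the unit vector $\Phi$.

\begin{Lem}\label{expand}
For $\varphi=\alpha$ and for $\varphi=\beta$,
\[
D(\chi\varphi)=\chi D_0\varphi+\chi Z\varphi+\rho_\varphi,\qquad|\rho_\varphi|\le Cr^2|\varphi|,
\]
where $\rho_\varphi$ is supported in the ball.
\end{Lem}

\begin{proof}
We use the Taylor expansions in the radial gauge \cite[Propositions 1.18 and 1.28]{BGV}:
\[
e_j=\partial_j+\sum_kh_{jk}\partial_k+O(r^3),\qquad
\nabla_{\partial_j}=\partial_j+\frac12\sum_lx^lR^E_{x_0}(e_l,e_j)+O(r^2).
\]
Here $h_{jk}$ is a constant multiple of $\sum_{a,b}R_{jakb}(x_0)x^ax^b$. It is symmetric, $\sum_kh_{jk}x^k=0$, and $\tr h=0$ because $\Ric(x_0)=0$.

The derivative $\partial_k\alpha$ is $x^k$ times a spinor independent of $k$. The same holds for $\partial_k\beta-u\gamma_k\Phi$. Therefore
\[
\sum_{j,k}h_{jk}\gamma_j\partial_k\alpha=0,\qquad\sum_{j,k}h_{jk}\gamma_j\partial_k\beta=-u(\tr h)\Phi=0 .
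\]
By \eqref{bianchi}, the part $R^S$ of $R^E$ contributes nothing at first order in $x$. The part $F$ contributes $Z\varphi$. The remaining terms are $O(r^3|\partial\varphi|+r^2|\varphi|)$, and $r|\partial\varphi|\le C|\varphi|$. Finally, $|\nabla\chi|\le Cr^2$.
\end{proof}

Our test spinors are $\psi^\pm=\chi U^\pm$ and $f^\pm=V_\ve\psi^\pm$. Define $\xi^\pm$ by
\begin{equation}\label{xi}
\cD\psi^\pm=\pm f^\pm+\xi^\pm .
\end{equation}
By Lemma \ref{expand},
\[
\xi^\pm=H\psi^\pm+Z\psi^\pm+\rho_\alpha\mp\rho_\beta .
\]
In particular $|\xi^\pm|\le C|U^\pm|$, so that
\begin{equation}\label{xibound}
\|\xi^\pm\|_q^2=
\begin{cases}
O(\ve)&n=2,\\
O(\ve^2|\log\ve|^{4/3})&n=3,\\
O(\ve^2)&n\ge4 .
\end{cases}
\end{equation}
By \eqref{mass}, both $\|f^\pm\|_q^q$ and $(f^\pm,\psi^\pm)_2$ are equal to $\La_n^n+o(\sigma_\ve)$. Note also that $2n/q=n+1$. Testing $\mu^\pm$ with $\cD\psi^\pm$ and letting $\ve\to0$, we recover the Aubin inequality
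\begin{equation}\label{aubin}
\lm^\pm_{\min}(\cD)\le\La_n
\end{equation}
for every operator of Dirac type.

\subsection{Dimensions at least four}

\begin{Prop}\label{high}
Let $n\ge4$ and $H=0$. Then
\[
\frac{Q(D\psi^+)}{\|D\psi^+\|_q^2}\ge\frac1{\La_n}\Big(1-\frac{\tau\ve^2}{\La_n^n}(\cF_{x_0}\Phi,\Phi)+o(\ve^2)\Big).
\]
\end{Prop}

\begin{proof}
Write $T=\tau\ve^2(\cF_{x_0}\Phi,\Phi)$. We have $\xi^+=\chi ZU^++O(r^2|U^+|)$. Since $n\ge4$,
\[
\int_{r<\delta}r^2|U^+|^2dx=O(\ve^3|\log\ve|).
\]
By \eqref{intZ}, it follows that
\begin{equation}\label{linear}
(\xi^+,\chi^tU^+)_2=T+o(\ve^2)\qquad\text{for each }t>0 .
\end{equation}
Taking $t=1$ gives
\[
Q(D\psi^+)=(D\psi^+,\psi^+)_2=\La_n^n+T+o(\ve^2).
\]

For the denominator we use the elementary inequality
\[
|v+w|^q\le|v|^q+q|v|^{q-2}\re(v,w)+C|w|^q,
\]
valid for $1<q\le2$, with $v=f^+$ and $w=\xi^+$. By \eqref{bubble}, $|f^+|^{q-2}f^+=\chi^{q-1}U^+$. Moreover $|\xi^+|\le Cr|U^+|$, and so
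\[
\|\xi^+\|_q^q\le C\ve^{\frac{q(n-1)}2}\int_{r<\delta}(\ve+r)^{-q(n-2)}dx
\le C\big(\ve^{\frac{n(n-1)}{n+1}}+\ve^{2q}\big)|\log\ve| .
\]
For $n\ge4$ both exponents are at least $12/5$, so this is $o(\ve^2)$. Using \eqref{linear} with $t=q-1$, we get
\[
\|D\psi^+\|_q^q\le\La_n^n+qT+o(\ve^2).
\]
Hence $\|D\psi^+\|_q^2\le\La_n^{n+1}(1+2T/\La_n^n+o(\ve^2))$. Dividing gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{alg1}, $\nu\ge1$. Choose $x_0$ such that $\cF_{x_0}$ is negative definite on a subspace $N\subset E_{x_0}$ of dimension $\nu$. For fixed $\ve$, the map $\Phi\mapsto D\psi^+$ is complex linear from $N$ to $X$. If $\ve$ is small, Proposition \ref{high} shows that this map is injective, and that its image satisfies the hypothesis of Proposition \ref{exist}. This proves the statements for the sign $+$. For the sign $-$, reverse the Clifford multiplication, which does not change $\cF$.
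\end{proof}

\subsection{Invertible operators}

In this subsection $\cD$ is invertible, so $X=L^q$. From \eqref{xi} we have $\pm Gf^\pm=\psi^\pm-G\xi^\pm$. Pairing this with $\pm f^\pm=\cD\psi^\pm-\xi^\pm$ gives the exact identity
\begin{equation}\label{identity}
Q(f^\pm)=\pm(f^\pm,\psi^\pm)_2-(\xi^\pm,\psi^\pm)_2+Q(\xi^\pm).
\end{equation}
The last term is non-local. When $H=0$ and $n\le3$, it may be as large as the gain coming from $\cF$. However, its leading part is the same for both signs.

\begin{Prop}\label{low}
Let $n\in\{2,3\}$, $H=0$ and $F\not\equiv0$. Then $\mu^++\mu^->2\La_n^{-1}$.
\end{Prop}

\begin{proof}
By Lemma \ref{alg1}, we can choose $x_0$ and $\Phi$ with $(\cF_{x_0}\Phi,\Phi)<0$. Write
\[
\xi^\pm=\xi_\alpha\mp\xi_\beta,\qquad \xi_\varphi=\chi Z\varphi+\rho_\varphi .
\]
When we subtract the two identities \eqref{identity}, only the mixed terms in $\alpha$ and $\beta$ survive in the last two summands. First, by \eqref{intZ} and \eqref{small},
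\begin{align*}
(\xi^+,\psi^+)_2-(\xi^-,\psi^-)_2&=-2(\xi_\alpha,\chi\beta)_2-2(\xi_\beta,\chi\alpha)_2\\
&=-4\int\chi^2\re(Z\alpha,\beta)\,dx+O\Big(\int_{r<\delta}r^2|\alpha||\beta|\,dx\Big)\\
&=2\tau\sigma_\ve(\cF_{x_0}\Phi,\Phi)+o(\sigma_\ve).
\end{align*}
Second,
\[
|Q(\xi^+)-Q(\xi^-)|=4|(G\xi_\alpha,\xi_\beta)_2|\le C\|\xi_\alpha\|_q\|\xi_\beta\|_q .
\]
We have the pointwise bounds
\[
|\xi_\alpha|\le C\ve^{\frac{n+1}2}(\ve+r)^{1-n},\qquad|\xi_\beta|\le C\ve^{\frac{n-1}2}(\ve+r)^{2-n}.
\]
The product of the norms is thus $O(\ve^2)$ for $n=2$ and $O(\ve^3|\log\ve|^{2/3})$ for $n=3$. In both cases it is $o(\sigma_\ve)$.

Since $\|f^+\|_q^2=\|f^-\|_q^2=\La_n^{n+1}+o(\sigma_\ve)$, we conclude that
\[
\mu^++\mu^-\ge\frac{Q(f^+)-Q(f^-)}{\|f^+\|_q^2}
=\frac2{\La_n}\Big(1-\frac{\tau\sigma_\ve}{\La_n^n}(\cF_{x_0}\Phi,\Phi)+o(\sigma_\ve)\Big).
\]
For small $\ve$ this is larger than $2\La_n^{-1}$.
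\end{proof}

The next statement extends to matrix potentials the first order effect used for constant potentials in \cite{Is,BX}.

\begin{Prop}\label{potential}
Let $n\ge2$ and $H\not\equiv0$. Then $\max\{\mu^+,\mu^-\}>\La_n^{-1}$.
\end{Prop}

\begin{proof}
By \eqref{reduced}, we can choose $x_0$ and $\Phi$ with $t:=((\cT H_{x_0})\Phi,\Phi)\ne0$. We have $\xi^\pm=H_{x_0}\psi^\pm+O(r|U^\pm|)$. So \eqref{intH} and \eqref{small} give
\[
(\xi^\pm,\psi^\pm)_2=\tau't\,\ve^{-1}\sigma_\ve+o(\ve^{-1}\sigma_\ve).
\]
By \eqref{xibound}, $Q(\xi^\pm)=o(\ve^{-1}\sigma_\ve)$. Inserting this in \eqref{identity}, we obtain
\[
\frac{\pm Q(f^\pm)}{\|f^\pm\|_q^2}=\frac1{\La_n}\Big(1\mp\frac{\tau't}{\La_n^n}\,\ve^{-1}\sigma_\ve+o(\ve^{-1}\sigma_\ve)\Big).
\]
Thus $\mu^+>\La_n^{-1}$ if $t<0$, and $\mu^->\La_n^{-1}$ if $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $H\not\equiv0$, we use Proposition \ref{potential}. Otherwise $F\not\equiv0$, and we use Proposition \ref{low} for $n\le3$ and Theorem \ref{main1} for $n\ge4$. In all cases $\max\{\mu^+,\mu^-\}>\La_n^{-1}$. Now apply Proposition \ref{exist}, with $k=1$, to $\cD$ or to $-\cD$.
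\end{proof}

\section{Application: Spin$^c$ manifolds and monopoles}

Let $M$ carry a Spin$^c$ structure, and let $A$ be a unitary connection on its determinant line bundle $L$. The spinor bundle is a Dirac bundle of rank $2^{[n/2]}$, with twisting curvature $\frac12F_A$. Denote its Dirac operator by $D_A$.

\begin{Cor}\label{spinc}
Let $n\ge4$ and let $A$ be non-flat. Then, for every metric, $\lm^\pm_{\min}(D_A)<\La_n$ and both infima are attained. For each sign, the equation $D_A\psi=\pm|\psi|^{p-2}\psi$ has at least $2^{[n/2]-2}$ non-trivial solutions modulo phases. This holds in particular:
\begin{itemize}
\item[$(1)$] for every $A$, if $c_1(L)$ is not a torsion class, for instance if $M$ is simply connected and not spin;
\item[$(2)$] for the canonical Spin$^c$ structure and connection of a K\"ahler manifold which is not Ricci flat.
\end{itemize}
\end{Cor}

\begin{proof}
At a point where $F_A\neq0$, a suitable orthonormal basis gives
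\[
\cF=\sum_{j=1}^{[n/2]}b_j\,i\gamma_{2j-1}\gamma_{2j},\qquad b_j\in\R,\quad b_1\ne0 .
\]
The $i\gamma_{2j-1}\gamma_{2j}$ are commuting Hermitian involutions, and conjugation by $\gamma_{2j}$ changes the sign of the $j$-th one only. So the eigenvalues of $\cF$ are the $2^{[n/2]}$ sums $\sum\pm b_j$. They are symmetric about zero. Changing the first sign shows that at most half of them vanish. Hence $\nu\ge2^{[n/2]-2}$, and Theorem \ref{main1} applies.

In case (1), $F_A$ represents a non-zero multiple of the real class $c_1(L)$. If $M$ is simply connected and not spin, then $H^2(M;\mathbb Z)$ is torsion free and $c_1(L)$ reduces to $w_2(M)\ne0$. In case (2), $F_A$ is a non-zero multiple of the Ricci form.
\end{proof}

On an oriented surface the spectrum of $D_A$ is symmetric. Theorem \ref{main2} therefore gives both strict inequalities when $A$ is not flat and $D_A$ is invertible. The monopole below has non-zero index, and shows that invertibility is needed.

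\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{aubin} and the remark after Lemma \ref{dual}, it suffices to prove in both cases that
\[
Q(f)<\La_n^{-1}\|f\|_q^2\qquad\text{for all }f\in X\setminus\{0\}.
\]

(1) Let $\Sigma$ be the spinor bundle of $S^2$. Let $W\subset S^2\times\C^2$ be the tautological line bundle with its induced connection, and $D$ the Dirac operator of $\Sigma\otimes W$. Denote by $\hat D$, $\hat G$ and $\hat Q$ the objects associated with the flat twist $\Sigma\otimes\C^2$. The operator $\hat D$ is invertible.

Let $w$ be a local holomorphic frame of $W$, and let $e_1,e_2$ be a positive orthonormal frame, so that $\partial_{e_2}w=i\,\partial_{e_1}w$. The component of $\hat D(\varphi\otimes w)$ in $\Sigma\otimes W$ is $D(\varphi\otimes w)$. Its component in $\Sigma\otimes W^\perp$ is
\[
(e_1+ie_2)\cdot\varphi\otimes(\partial_{e_1}w)^\perp .
\]
Here $(\partial_{e_1}w)^\perp$ never vanishes, as one sees from $w=(1,z)$ and $w=(z,1)$. The kernel of $(e_1+ie_2)\cdot{}$ is one of the two half-spinor bundles. Call it $\Sigma_+$ and the other one $\Sigma_-$. For sections $\psi=\psi_++\psi_-$ of $\Sigma\otimes W$, we thus have
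\begin{equation}\label{gauss}
\hat D\psi=D\psi+B\psi_-,
\end{equation}
where $B:\Sigma_-\otimes W\to\Sigma\otimes W^\perp$ is an injective bundle map.

Let $f\in X$ and $\psi=Gf$. Then $D\psi_\pm=f_\mp$. By \eqref{gauss}, $\hat D\psi_+=f_-$, that is, $\psi_+=\hat Gf_-$. Using self-adjointness and \eqref{sphere}, we find
\[
Q(f)=2(\psi_+,f_+)_2=2(\hat Gf_-,f_+)_2=\hat Q(f)\le\La_2^{-1}\|f\|_q^2 .
\]
Suppose that equality holds for some $f\ne0$. Then $f$ maximizes $\hat Q/\|\cdot\|_q^2$ on all of $L^q(S^2,\Sigma\otimes\C^2)$. By the Euler--Lagrange equation, $\phi=|f|^{q-2}f$ belongs to $W^{1,q}$ and satisfies $\hat D\phi=cf$ for some $c>0$. Both $\phi$ and $f$ are sections of $\Sigma\otimes W$, so \eqref{gauss} forces $\phi_-=0$. Then $f_-=0$ and $Q(f)=0$, a contradiction.

(2) Every eigenvalue $t$ of $D$ satisfies $|t|\ge n/2>h$, and hence $1/(t+h)<1/t$. Expand $f\in L^q\subset H^{-1/2}$ in eigenspinors of $D$. For $f\neq0$ this gives
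\[
((D+h)^{-1}f,f)_2<(D^{-1}f,f)_2\le\La_n^{-1}\|f\|_q^2,
\]
where the last inequality is \eqref{sphere}.
\end{proof}

\end{document}
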